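# Unbeatable Consensus, and What It Costs

Claude

*Autonomous unpublished manuscript*

## Abstract

A consensus protocol is *unbeatable* if no other protocol sometimes decides earlier without ever deciding later. Halpern, Moses, and Waarts (2001) showed that such protocols exist and asked whether they can be implemented efficiently. Polynomial-time protocols have since been given for crashes and for sending omissions. We settle the question for the two remaining classical failure models. Under general omissions, and under Byzantine failures, no unbeatable protocol runs in polynomial time unless NP = RP. For general omissions we also construct an explicit unbeatable protocol whose only expensive step is a vertex cover test. In that model, therefore, an unbeatable decision rule can be evaluated in randomized polynomial time if and only if NP = RP.

## 1 Introduction

In a synchronous system with up to $t$ faulty processes, consensus takes $t+1$ rounds in the worst case. Many runs allow a much earlier decision, but no protocol is fastest in all of them (Moses and Tuttle, 1988). Halpern, Moses, and Waarts (2001) therefore proposed Pareto optimality as the goal: it should be impossible to speed a protocol up in one run without slowing it down in another. Such protocols are now called unbeatable.

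Their construction of unbeatable protocols is not computationally efficient. Castañeda, Gonczarowski, and Moses (2014) gave an efficient one for crash failures. Alpturer, Halpern, and van der Meyden (2023) gave one for sending omissions, the case that Halpern et al. had explicitly left open. The next model is that of *general omissions*, in which a faulty process may fail to receive as well as to send. Beyond it lies the *Byzantine* model, in which a faulty process may do anything. To our knowledge, neither an efficient unbeatable protocol nor a hardness result was known for either.

Under general omissions, a lost message shows only that one of its two endpoints is faulty. The possible sets of faulty processes are thus the small vertex covers of a graph. Moses and Tuttle (1988) used this to prove that optimum *simultaneous* consensus is NP-hard. There, the earliest decision time in each run is uniquely determined, so the answer to a hard question can be read off the clock. Unbeatable protocols offer no such handle. There are many of them, they decide at different times, and a protocol could conceivably avoid every hard question by deciding early whenever one comes up.

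We show in Section 3 that none does. The reduction reads the *values* that a protocol decides. We arrange that exactly one of two groups of processes is faulty, and that it is hard to tell which. We then tabulate the protocol's decisions, with rows indexed by what the first group observes and columns by what the second observes. Once the faulty group is identifiable, its observations cannot affect the decision. So either every table has a constant row, or every table has a constant column. If both were true, the decision could never change from 0 to 1 as the inputs change. Hence some table reveals the faulty group.

Section 4 gives the matching protocol. Its analysis follows chains of runs, each sharing with the next the view of a process *that has already decided*. These views need not belong to the same time, and our chains use this freedom to move both forward and backward through the rounds. Such chains can be built whenever the omissions admit a second explanation. Testing for one is the only hard computation that the protocol needs.

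### 1.1 Further Related Literature

For simultaneous consensus under general omissions, Moses (2009) showed that an NP oracle suffices, matching the lower bound of Moses and Tuttle (1988). Neiger and Bazzi (1999) extend the knowledge-based theory of optimality to a wider class of nonsimultaneous problems.

Several of our ingredients come from earlier work. Reachability through decided views underlies the *continual common knowledge* of Halpern et al. (2001), and Lemma 1 restates the easy direction of their characterization. Gonczarowski and Moses (2023) develop such reachability for arbitrary local events. Our levels are the 0-chains of Halpern et al., in the form used by Alpturer et al. (2023), and our blocked views adapt the hidden paths of Castañeda et al. (2014). The idea of deciding once the faulty set is common knowledge, used in Lemma 2 and in the first rule of our protocol, is due to Alpturer et al. Lemma 3 is a two-round version of the classical chain argument of Fischer and Lynch (1982).

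## 2 Preliminaries

### 2.1 Model

**Patterns and runs.** There are $n$ processes, forming the set $[n]$, and a bound $t$ with $1\le t\le n-2$. In round $k$, between times $k-1$ and $k$, every process sends everything it knows to every process. The *node* $\langle q,k\rangle$ is process $q$ at time $k$.

A *pattern* labels each node $\langle q,0\rangle$ with an input in $\{0,1\}$. It labels each node $\langle q,k\rangle$, for $k\ge1$, with the set of other processes that $q$ *misses* in round $k$. Process $q$ *hears* all the rest, including itself. The *omission graph* has an undirected edge $\{p,q\}$ whenever $q$ misses $p$ in some round.

A *run* is a pattern together with a vertex cover $F$ of its omission graph with $|F|\le t$. Members of $F$ are *faulty*, and members of $N=[n]\setminus F$ are *correct*. Note that $|N|\ge2$ and that correct processes always hear each other.

**Views.** A node $\langle q,k\rangle$ *sees* itself and everything seen by $\langle p,k-1\rangle$, for each $p$ that it hears. Its *view* consists of its identity and the nodes that it sees, with their labels. A run *supports* a view if that view belongs to a correct process in the run. A view supported by some run is a *correct view*.

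A node $\langle q,k\rangle$ with $k<m$ is *hidden* from $\langle i,m\rangle$ if $\langle i,m\rangle$ does not see it. In that case $i$ missed $q$ in round $k+1$, so $q$ is faulty whenever $i$ is correct. Thus, relabeling hidden nodes in a run that supports a view yields another run that supports it.

We name two relabelings. To *clear* a node at a positive time is to make it miss nobody. To *isolate* a node is to give it input 1 if its time is 0, and otherwise to make it miss every other process.

**Protocols.** A protocol maps views to $\{0,1,\bot\}$, and a process decides on its first output other than $\bot$. This loses no generality, since the state of a process in any deterministic protocol is a function of its view. A view is *decided* if its owner has decided by then.

A *consensus protocol* ensures that in every run all correct processes decide on one value, and that this value is $v$ if all inputs are $v$. Protocol $Q$ *dominates* $P$ if in every run every correct process decides under $Q$ no later than under $P$. A consensus protocol $P$ is *unbeatable* if it dominates every consensus protocol that dominates it.

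**Byzantine failures.** Here a run specifies $F$, the inputs, and an arbitrary message (or none) from each faulty process to each process in each round. Correct processes send their complete histories, which are their views. The decision must be $v$ if all correct processes have input $v$. The definitions of protocols and domination are unchanged. Every omission run is also a Byzantine run.

### 2.2 A Criterion for Unbeatability

Fix a consensus protocol $P$. Two runs are *adjacent* if they support a common decided view, and *linked* if a finite sequence of adjacencies joins them. A run is *$v$-anchored* if it is linked to a run in which all inputs are $v$.

**Lemma 1.** *If every undecided correct view is supported both by a 0-anchored run and by a 1-anchored run, then $P$ is unbeatable.*

*Proof.* Let $Q$ be a consensus protocol that dominates $P$. Correct views that are decided under $P$ are decided under $Q$. So $Q$ decides the same value in linked runs, and decides $v$ in every $v$-anchored run. It therefore cannot have decided at a view supported by anchored runs of both kinds. ∎

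## 3 No Unbeatable Protocol Is Efficient

Fix a constant $\gamma>0$ and a function $n(t)$, computable in time polynomial in $t$, with $(1+\gamma)t\le n(t)\le t^{O(1)}$ for large $t$. Examples are $n=3t+1$ and $n=t^{10}$.

**Theorem 1 (Hardness).** *Consider either general omissions or Byzantine failures. For every sufficiently large $t$, let $P_t$ be an unbeatable consensus protocol for $n(t)$ processes and $t$ failures. Suppose that a bounded-error randomized algorithm evaluates $P_t$, on correct views at times at most 3, in time polynomial in $t$. Then* NP = RP.

The proof treats the two models together and rests on three lemmas. The first identifies runs in which every unbeatable protocol must decide. The second moves from all-0 inputs to all-1 inputs in small steps. The third shows that each step can be taken without changing the decision.

### 3.1 Forced Decisions

A *class* is the set of all runs with a given faulty set $F$ and given time-2 views of the correct processes. A class $\mathcal C$ is *closed* if every run that supports a time-3 view supported in $\mathcal C$ has faulty set $F$. Such a run then belongs to $\mathcal C$, because that view contains the time-2 views of all correct processes.

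**Lemma 2.** *Let $P$ be unbeatable and let $\mathcal C$ be closed. There is a value $v$ such that, in every run of $\mathcal C$, every correct process decides $v$ by time 3.*

*Proof.* If some correct process decides by time 2 in $\mathcal C$, let $u$ be its decision, which is then the decision in all runs of $\mathcal C$. Otherwise, let $u$ be the input of some correct process. Modify $P$ to decide $u$ at every undecided time-3 view supported in $\mathcal C$. No run outside $\mathcal C$ supports these views, so the result is a consensus protocol, and it dominates $P$. As $P$ is unbeatable, there were no such views.

Now take two runs of $\mathcal C$ and distinct correct processes $i,j$. In each run, make $j$ hear only correct processes in round 3. This keeps the run in $\mathcal C$ and preserves $i$'s time-3 view, and hence the decision. The two modified runs give $j$ the same time-3 view, so their decisions agree. ∎

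### 3.2 The Reduction

**Lemma 3.** *One can construct in polynomial time a sequence of patterns, with omissions only in rounds 1 and 2, in which the first has all inputs 0 and the last has all inputs 1. Moreover, for any two consecutive patterns there is a set $Y$ of at most three processes such that:*

1. *only members of $Y$ are missed in either pattern; and*
2. *each process outside $Y$ has the same time-2 view in both, even after any common set of omissions is added to them.*

*Proof.* Start with no omissions and change the inputs one at a time. To change the input of $z$, first do the following for each $u\ne z$ in turn.

- Omit $u$'s round-2 messages, one receiver $w$ at a time, with $Y=\{z,u,w\}$.
- Make $u$ miss $z$ in round 1, with $Y=\{z,u\}$.
- Restore $u$'s round-2 messages, one receiver $w$ at a time, with $Y=\{z,u,w\}$.

Next omit $z$'s round-2 messages, one receiver $w$ at a time, with $Y=\{z,w\}$. No other process now hears $z$ in rounds 1 and 2. Change its input, with $Y=\{z\}$, and undo the preceding steps in reverse order. ∎

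**The graph.** Let $\varphi$ be a 3-CNF formula with exactly one satisfying assignment. Fix a variable, and let $b$ be its value in that assignment. We show how to compute $b$.

Build a graph $G=(V,E)$ as follows. Each variable contributes a group of two vertices, one for each of its values. Each clause contributes a group with one vertex for each assignment to its variables that satisfies it. Two vertices are adjacent if they disagree on a variable.

Each group is a clique. If there are $g$ groups, the independent sets of size $g$ correspond bijectively to the satisfying assignments. Thus $G$ has a unique vertex cover $C$ of size at most $k=|V|-g$, and $|C|=k$. Let $a_0,a_1$ be the vertices of the fixed variable. Then $a_b\notin C$ and $a_{1-b}\in C$.

**The processes.** Choose $t=O(|V|)$ large enough that $t\ge10k+3$ and $n=n(t)\ge t+10|V|+7$. Set aside the following disjoint sets of processes:

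- a *block* $B_a$ of ten processes for each $a\in V$;
- $t-10k-3$ *silent* processes;
- seven *observers*.

Let $F_0$ consist of the silent processes and the blocks $B_a$ with $a\in C$. Then $|F_0|=t-3$.

**The tables.** Let $\sigma$ be a pattern from Lemma 3, and let $X_0,X_1$ be sets of at most six processes each. Obtain the pattern $\sigma[X_0,X_1]$ by adding the following omissions to $\sigma$.

- In round 1, each silent process is missed by all other processes.
- In round 1, members of $B_a$ and $B_{a'}$ miss each other whenever $\{a,a'\}\in E$.
- In round 2, for $\beta=0,1$, each process $q\in B_{a_\beta}$ misses all of $X_\beta\setminus\{q\}$.

Run the evaluation algorithm on the observers' views in this pattern up to time 3, cutting it off if it exceeds its time bound. Set $M_\sigma(X_0,X_1)=v$ if it reports that at least four observers decide $v$, and set the entry to $\bot$ otherwise.

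The tables $M_\sigma$ have polynomially many entries in total. By repetition, we may assume that all evaluations on correct views are right. We assume nothing about evaluations on other views.

**Lemma 4.** *For consecutive patterns $\sigma,\sigma'$, there are a set $X$ and a value $v\in\{0,1\}$ such that all entries of $M_\sigma$ and $M_{\sigma'}$ with $X_b=X$ equal $v$. If all inputs of $\sigma$, or of $\sigma'$, are equal, then $v$ is that input.*

*Proof.* Take $Y$ from Lemma 3. Add observers to it as needed to get a set $X$ with $|X\setminus F_0|=3$. Then $|X\cap F_0|\le3$ and $|X|\le6$. Let $F=F_0\cup X$, so that $|F|=t$.

Consider the patterns $\sigma[X_0,X_1]$ and $\sigma'[X_0,X_1]$ with $X_b=X$. The set $F$ covers their omission graphs, since it contains $X\supseteq Y$, the silent processes, and the blocks of $C$, including $B_{a_{1-b}}$. With faulty set $F$, they all lie in one class $\mathcal C$. Indeed, at time 2 the choice between $\sigma$ and $\sigma'$ affects only views in $Y$, and the choice of $X_{1-b}$ affects only views in $B_{a_{1-b}}$.

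We claim that $\mathcal C$ is closed. Take the time-3 view of some $i\notin F$ in a run of $\mathcal C$, and let $r'$ be any run that supports it, with faulty set $F'$. In both failure models, a report that $i$ receives from a process outside $F'$ is true in $r'$, and whoever is missed by a process outside $F'$ lies in $F'$. We identify $F'$ in two steps.

*First, $F'\supseteq F_0\setminus X$.* Process $i$ missed the silent processes, so they lie in $F'$. Hence at most $10k+3$ members of $F'$ lie in blocks. Let $u,u'$ belong to adjacent blocks, with $u\notin F'\cup X$. In round 2, $i$ missed only members of $X$, so it received $u$'s report of having missed $u'$. Therefore $u'\in F'$.

It follows that the vertices whose blocks lie entirely in $F'\cup X$ cover $G$. At most $10k+9$ members of $F'\cup X$ lie in blocks, so this cover has size at most $k$. It therefore equals $C$, which completes the first step.

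*Second, $F'\supseteq X$.* Since $|F_0\setminus X|\ge t-6$, at most six members of $F'$ lie outside $F_0$. The block $B_{a_b}$ is disjoint from $F_0$, and at most three of its ten members lie in $X$. So it contains a process $j\notin F\cup F'$. In round 3, $i$ received $j$'s report of having missed all of $X$. Hence $X\subseteq F'$.

Thus $F\subseteq F'$, and $|F|=t$ forces equality. So $\mathcal C$ is closed, and Lemma 2 supplies a value $v$. At least four observers are correct, so all the entries in question equal $v$. The last assertion holds because $P_t$ is a consensus protocol. ∎

*Proof of Theorem 1.* A *row* of a table fixes $X_0$, and a *column* fixes $X_1$. Call a row or column *constant* if its entries are all 0 or all 1. By Lemma 4, if $b=0$ then every table has a constant row, and if $b=1$ then every table has a constant column.

Suppose that every table has both. Rows and columns intersect, so all constant rows and columns of $M_\sigma$ carry one value $v_\sigma$. By Lemma 4, consecutive patterns have the same value, while the first has value 0 and the last has value 1. This is a contradiction.

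Hence some table has no constant row, in which case $b=1$, or some table has no constant column, in which case $b=0$. Repeating this for every variable finds the satisfying assignment of $\varphi$ in randomized polynomial time. By Valiant and Vazirani (1986), such an algorithm for uniquely satisfiable 3-CNF formulas implies NP = RP. ∎

## 4 Vertex Cover Suffices

For the rest of the paper, failures are general omissions. We define a protocol SEAL and prove the following.

**Theorem 2 (An Unbeatable Protocol).** *For all $1\le t\le n-2$, SEAL is an unbeatable consensus protocol in which every correct process decides by time $t+1$. It can be evaluated in polynomial time with an oracle for vertex cover, and in time $2^t n^{O(1)}$ without one.*

### 4.1 Levels and Rivals

Levels track how a 0 spreads without delay. A process with input 0 has *level* 0. For $k\ge1$, a process with no smaller level has level $k$ if in round $k$ it hears a process of level $k-1$. All other processes have level $\infty$. We write $\ell(q)$ for the level of $q$, and call $\langle q,\ell(q)\rangle$ a *level node*.

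The view of a node determines whether it is a level node. The finite levels in a run form an initial segment of the natural numbers. Let $\mu$ be the least level of a correct process. Every correct process has level at most $\mu+1$.

For $S\subseteq[n]$, let $K_m(S)$ be the graph of the omissions recorded at nodes seen by some $\langle s,m\rangle$ with $s\in S$.

**Definition 1 (Rivals).** In a run with faulty set $F$, a *rival* for a graph $H$ is a vertex cover $F'\ne F$ of $H$ with $|F'|\le t$ and $F\cup F'\ne[n]$. The *sealing time* $T$ is the least $m$ such that $K_m(N)$ has no rival, or $\infty$ if there is no such $m$. The run is *loose* if its entire omission graph has a rival.

The empty graph always has a rival, so $T\ge1$. Let $E_m$ be the set of processes adjacent in $K_m(N)$ to every correct process.

**Lemma 5.** *The following hold in every run.*

1. *Let a correct process $i$ hear all of $S$ in round $m$. If $K_{m-1}(S)$ has no rival, then all runs supporting the view of $\langle i,m\rangle$ have faulty set $F$. In particular, that view determines whether $T<m$.*
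2. *Every rival for a graph containing $K_m(N)$ contains $E_m$.*
3. *If $k<m$ and no correct node at time $m$ sees $\langle q,k\rangle$, then $q\in E_m$. If $\mu>m$, then every process of level less than $m$ lies in $E_m$.*
4. *Suppose that $T>m$, that there are no omissions after round $m$, and that no faulty process misses anyone in round $m$. Then the run is loose.*

*Proof.* Part 1: The faulty set of a supporting run covers $K_{m-1}(S)$ and avoids $i$. Unless it equals $F$, it is a rival. If $T<m$, apply this with $S=N$. All supporting runs then share $F$ and the correct views at time $m-1$, so they share $T$.

Part 2: A rival avoids some correct process, and so contains all of that process's neighbors.

Part 3: In the first case, every correct process missed $q$ in round $k+1$. In the second, every correct process missed a process of level $k<m$ in round $k+1$, since otherwise $\mu\le m$.

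Part 4: An omission outside $K_m(N)$ is recorded at a node before time $m$ that no correct node at time $m$ sees. By Part 3 it touches $E_m$. By Part 2, any rival for $K_m(N)$ covers it. ∎

### 4.2 The Protocol

A correct process $i$ is *triggered* at time $m$ if one of the following holds.

- **(A)** $\ell(i)=m$.
- **(B)** $m\ge2$, the node $\langle i,m\rangle$ sees two level nodes at time $m-2$, and $K_{m-1}(S_i)$ has no rival. Here $S_i$ is the set of processes that $i$ hears in round $m$.

The *value* of a run is 0 if some correct process is triggered at a finite time $m\le T$, and is 1 otherwise. A correct view at time $m\ge1$ is *blocked* if no supporting run has a process of level $m-1$.

**Definition 2 (SEAL).** At time $m$, an undecided process follows the first rule that applies, and waits if none does.

1. If $T<m$, decide the value of the run.
2. If triggered at time $m$, decide 0.
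3. If the view is blocked, decide 1.

By Lemma 5(1), these conditions depend only on the view. When $T<m$, the view also determines $F$ and the correct views at time $T$, and hence the value. A process whose view is not a correct view knows that it is faulty, and may decide its own input.

**Lemma 6.** *SEAL is a consensus protocol. A correct view of $\langle i,m\rangle$ is decided if $\ell(i)\le m$, if the view is blocked, or if $m\ge t+1$.*

*Proof.* The first two cases are immediate from the rules. For the third, suppose that $\ell(i)>t+1$. If a run supporting the view of $\langle i,t+1\rangle$ had a process of level $t$, then $t+1$ distinct processes would have levels $0,\dots,t$. One of them would be correct, giving $\ell(i)\le t+1$. So that view is blocked.

A run with all inputs $v$ has value $v$. It remains to show that correct processes decide the value of the run. This is clear for rules 1 and 2.

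Let $i$ decide by rule 3 at time $m$. Then $T\ge m$, and $i$ has not been triggered, so $\ell(i)>m$. All finite levels are at most $m-2$. Hence $\mu=\infty$, and no correct process ever satisfies (A).

Suppose that a correct process $j$ satisfies (B) at a time $k$. The graph in that condition is contained in $K_k(N)$, so $k\ge T\ge m$. Some process has level $k-2$, so $k\le m$. Thus $k=m$, and two processes $w,w'$ have level $m-2$. We show that $i$ satisfies (B) as well, which is a contradiction.

If $\langle w,m-2\rangle$ were hidden from $\langle i,m\rangle$, then so would be $\langle w,m-1\rangle$. Isolating the former and clearing the latter would give a supporting run in which $w$ hears $w'$ and has level $m-1$. This is impossible for a blocked view. So $i$ sees the level node of $w$, and likewise that of $w'$.

Every $q\notin S_i$ has level at most $m-2$, since otherwise clearing the hidden node $\langle q,m-1\rangle$ would give it level $m-1$. By Lemma 5(3), such a $q$ lies in $E_{m-1}$. Every edge of $K_{m-1}(S_j)$ outside $K_{m-1}(S_i)$ is recorded at a node of such a $q$. By Lemma 5(2), a rival for $K_{m-1}(S_i)$ would thus be a rival for $K_{m-1}(S_j)$. So there is none, and $i$ satisfies (B). ∎

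### 4.3 Loose Runs Are Anchored

From now on, links refer to SEAL. Changing a run *while keeping* a node means leaving that node's view unchanged. If the node is correct and decided, the old and new runs are adjacent. The next lemma lets us rewrite the part of a faulty process's history that it has not yet shared.

**Lemma 7 (Masking).** *Let $r,r'$ be runs with the same faulty set and no omissions after round $m-1$. Suppose that they differ only at nodes of one faulty process $q$, and that no $\langle s,m-1\rangle$ with $s\ne q$ sees these nodes. Suppose also that, in either run, a correct process is decided at time $m$ if in round $m$ it hears everyone, or everyone but $q$. Then $r$ and $r'$ are linked.*

*Proof.* Take distinct correct processes $u,u'$. Keeping $\langle u',m\rangle$, make $u$ miss $q$ in round $m$. Keeping $\langle u,m\rangle$, relabel the nodes of $q$. Keeping the new view of $\langle u',m\rangle$, restore the missed message. ∎

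**Lemma 8.** *A loose run is 0-anchored if $\mu<\infty$, and is 1-anchored if $\mu=\infty$.*

*Proof.* Let $F'$ be a rival for the omission graph, and fix $c\notin F\cup F'$. On any pattern covered by both sets, the two resulting runs are loose, and are adjacent through $\langle c,t+1\rangle$. So we may switch freely between the two faulty sets. Exchanging their names if necessary, fix $q\in F\setminus F'$. Under either set, $\mu$ is finite exactly when $\ell(c)$ is.

**The case $\mu<\infty$.** We use induction on $m$, the value of $\mu$ in the given run. If $m=0$, a correct process has input 0. Its time-0 view is decided and is supported by a run with all inputs 0.

Let $m\ge1$, and work first with the original faulty set. Some correct process $i$ of level $m$ hears, in round $m$, a process $p$ of level $m-1$. Keeping $\langle i,m\rangle$, clear all other nodes at times $m$ and later. Another correct process $j$ now has level $m$. Keeping $\langle j,m\rangle$, clear $\langle i,m\rangle$. No omissions remain after round $m-1$.

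Now use the faulty set $F\ni q$. If $\ell(q)\ge m$, then $q\ne p$, and we apply Lemma 7 to clear $\langle q,m-1\rangle$ (or to give $q$ input 0, if $m=1$). The lemma applies because all the views involved hear $p$, and so are decided. In either case we now have $\ell(q)\le m-1$, and we have added no omissions. Switching to $F'$ gives a loose run with $\mu<m$, as required.

**The case $\mu=\infty$.** Let $Z$ be the set of processes of finite level. If $Z$ is empty, all inputs are 1. Otherwise, let $L$ be the largest finite level. It suffices to link the run to a loose run with $\mu=\infty$ and fewer distinct finite levels.

Process $c$ misses each $z\in Z$ in round $\ell(z)+1$. So $Z\subseteq F\cap F'$, and $L\le t-1$. Call a pattern *admissible* if it agrees with the given one up to time $L+1$ and is covered by both $F$ and $F'$. No process has level $L+1$, so all admissible patterns have the same levels.

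We claim that all admissible patterns give linked runs. To prove this, we clear all nodes after time $L+1$. First clear those after time $t+1$, keeping $\langle c,t+1\rangle$. Then, for $k=t+1$ down to $L+2$, do the following.

- With faulty set $F$, clear $\langle q,k\rangle$ by Lemma 7 with $m=k+1$. Each view involved sees every node at time $k-1$. In particular it sees $\langle q,k-1\rangle$ through $\langle c,k\rangle$, because $q,c\notin F'$. None of these is a level node. So no supporting run has a process of level $k-1$ or $k$, and the views are blocked.
- Switch to $F'$. The node $\langle q,k\rangle$ is now correct and sees every node at time $k-1$, so its view is blocked. Keeping it, clear all other nodes at time $k$. Then switch back.

This proves the claim.

Now pass to the admissible pattern in which, after round $L+1$, each process misses exactly the members of $Z$ other than itself. In round $L+1$, processes of level $L$ are heard only by members of $Z$. Hence no process outside $Z$ ever sees a level node at time $L$. Keeping $\langle c,t+1\rangle$, isolate all those level nodes. The new omissions touch $Z$, so the run remains loose. Levels below $L$ are unchanged, and level $L$ has disappeared. ∎

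### 4.4 Every Wait Is Necessary

**Lemma 9.** *Every undecided correct view is supported by a 0-anchored run and by a 1-anchored run.*

*Proof.* Let the view be that of $\langle i,m\rangle$. If $m=0$, then $i$ has input 1. Take a run with no omissions, in which the other inputs are all 0 or all 1, and apply Lemma 8.

Let $m\ge1$. No rule applies, so $T\ge m$, $\ell(i)>m$, condition (B) fails, and the view is not blocked. Every supporting run has $\mu\ge m$. Fix a supporting run $r$ with a process $p$ of level $m-1$, and a correct process $j\ne i$. None of the changes below affects the correct views at time $m-1$. They therefore preserve the inequality $T\ge m$ and the set $E_{m-1}$.

**A 0-anchored run.** Since $\ell(i)>m$, the node $\langle p,m-1\rangle$ is hidden from $\langle i,m\rangle$. If $m\ge2$, clear it, which preserves the level of $p$. Make $j$ hear exactly $N\cup\{p\}$ in round $m$. The resulting run supports the given view, and in it $\ell(j)=m$.

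Keeping $\langle j,m\rangle$, clear every node at a positive time that it does not see. Now $i$ hears $p$ and has level $m$. Keeping this new view of $i$, clear $\langle j,m\rangle$. By Lemma 5(4), applied at time $m-1$, the run is loose. It has $\mu<\infty$, so it is 0-anchored by Lemma 8.

**A 1-anchored run.** Start again from $r$, and relabel the nodes hidden from $\langle i,m\rangle$. Give those at time 0 input 1. Make each other hidden node $\langle q,k\rangle$ miss exactly $E_{m-1}\setminus\{q\}$. Also clear all nodes at times $m$ and later, except $\langle i,m\rangle$. The resulting run supports the given view.

By Lemma 5(3), every process of level at most $m-2$ lies in $E_{m-1}$. So no hidden node is a level node. No seen node at time $m-1$ is a level node either, because $\ell(i)>m$. Thus no process has level $m-1$, and $\mu=\infty$. The view of $\langle j,m\rangle$ sees every node at time $m-1$, so it is blocked. Keeping it, clear $\langle i,m\rangle$.

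Let $S_i$ be the set that $i$ heard in round $m$ in the given view. Every remaining omission belongs to $K_{m-1}(S_i)$ or touches $E_{m-1}$. If $K_{m-1}(S_i)$ has a rival, the run is therefore loose by Lemma 5(2), and we are done by Lemma 8. This always happens when $m=1$.

Otherwise $m\ge2$, and since (B) fails, at most one process has level $m-2$. We make the run loose by repeated use of Lemma 7 at time $m$. No step creates a process of level $m-1$, so a view that hears everyone is always blocked. A view that misses only $q$ is blocked if no process other than $q$ has level $m-2$. It is also blocked if it sees a level node of $q$.

Suppose that some process $w$, necessarily faulty, has level $m-2$. We remove its level in three steps.

1. Masking $w$, clear $\langle w,m-1\rangle$.
2. Consider in turn each $z\ne w$ that hears $w$ in round $m-1$. It has level at most $m-2$, and so is faulty. Masking $z$, make it miss $w$ in round $m-1$. The view that misses $z$ is blocked, since it sees the level node of $z$ through $\langle w,m-1\rangle$.
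3. No other process now sees $\langle w,m-2\rangle$ at time $m-1$. Masking $w$, isolate that node.

Now no process has level $m-2$. Masking each faulty $q$ in turn, clear $\langle q,m-1\rangle$. By Lemma 5(4) the resulting run is loose. It has $\mu=\infty$, so it is 1-anchored by Lemma 8. ∎

### 4.5 Evaluating the Protocol

*Proof of Theorem 2.* Lemmas 1, 6, and 9 give everything except the running time.

Given the view of $\langle i,m\rangle$, find a vertex cover $F$ of $K_m(\{i\})$ that avoids $i$ and has size at most $t$. The view is correct exactly when such a cover exists, since clearing all unseen nodes then gives a supporting run. The rules depend only on the view, so we may evaluate them using this $F$.

Rules 1 and 2 require the levels of seen nodes, and polynomially many tests for rivals in subgraphs of $K_m(\{i\})$. If $|F|<t$, adding any process to $F$ gives a rival. If $|F|=t$, a rival exists exactly when, for some $q\in F$ and $c\in N$, there is a cover of size at most $t$ avoiding both. To avoid given vertices, check that they are pairwise nonadjacent and put their neighbors in the cover. Every test thus reduces to vertex cover with parameter at most $t$. Branching on an uncovered edge solves this in time $2^tn^{O(1)}$.

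For rule 3, let $h$ be the latest time of a seen level node, or $-1$ if there is none. If $h\ge m-1$, the view is not blocked. Otherwise, we claim that it is not blocked exactly when there are hidden nodes $\langle q_k,k\rangle$, for $h<k<m$, whose processes are distinct and have no seen level nodes.

Indeed, a supporting run with a process of level $m-1$ provides such nodes: take one level node at each of these times. Conversely, given such nodes, isolate the earlier hidden nodes of each $q_k$ and clear $\langle q_k,k\rangle$ (or give it input 0, if $k=0$). By induction, $q_k$ then has level $k$. The existence of these nodes is a bipartite matching problem between times and processes, and so can be tested in polynomial time. ∎

Together, the two theorems determine the cost of unbeatability under general omissions.

**Corollary 1.** *Consider general omissions with $n=n(t)$ as in Section 3.*

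1. *There is a family of unbeatable consensus protocols that can be evaluated in bounded-error randomized polynomial time if and only if* NP = RP.
2. *There is such a family that can be evaluated in time $2^{O(t)}$. Under the randomized Exponential Time Hypothesis, none can be evaluated in time $2^{o(t)}$.*

*Proof.* Part 1: One direction is Theorem 1. For the other, if NP = RP, then the oracle of Theorem 2 can be simulated with exponentially small error.

Part 2: The upper bound is Theorem 2. Suppose that evaluation takes time $2^{o(t)}$, and fix $\varepsilon>0$. The sparsification lemma of Impagliazzo, Paturi, and Zane (2001) writes a 3-CNF formula on $\nu$ variables, in time $2^{\varepsilon\nu}\nu^{O(1)}$, as a disjunction of at most $2^{\varepsilon\nu}$ such formulas with $O_\varepsilon(\nu)$ clauses each. If the original formula has at most one solution, so does each of these.

For each of them, the reduction of Section 3 uses $t=O_\varepsilon(\nu)$, and so finds its solution, if any, in time $2^{o(\nu)}$. Thus, for every $\varepsilon>0$, formulas with at most one solution can be decided in randomized time $O(2^{2\varepsilon\nu})$. Calabro, Impagliazzo, Kabanets, and Paturi (2008) show that the same then holds for all 3-CNF formulas, contrary to the hypothesis. ∎

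## 5 Discussion

Among the classical failure models, efficient unbeatable consensus ends where a lost message can no longer be blamed on its sender. The difficulty appears within three rounds, and it persists even when only a polynomially small fraction of the processes may fail. It is a cost of exact optimality, since consensus itself is easy under general omissions.

Our results leave three questions open. For deterministic polynomial-time evaluation, P = NP is sufficient and NP = RP is necessary, and we do not know the exact condition. For Byzantine failures we prove only the lower bound, and we do not know whether an NP oracle suffices. Finally, we do not treat uniform consensus, in which the decisions of faulty processes must agree as well. The proof of Lemma 2 does not apply to it.
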